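\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PV}{\mathrm{P.V.}}
\newcommand{\data}{\texttt{data}}
\DeclareMathOperator*{\osc}{osc}

\title[Optimal continuity for nonlocal double phase equations]{Optimal moduli of continuity for nonlocal double phase equations in nondivergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study viscosity solutions to nonlocal double phase equations with measurable kernels of orders $(s,p)$ and $(t,q)$, for all $s,t\in(0,1)$ and $p,q\in(1,\infty)$. For bounded even modulating coefficients, H\"older regularity holds if and only if $tq<sp$, or $tq=sp$ and $q\ge p$. Without evenness, the additional condition $q>1/(1-t)$ is necessary and sufficient. If the coefficient is $\alpha$-H\"older continuous in the jump variable, $tq$ is replaced by $tq-\alpha$. On the critical line $tq=sp+\alpha$ we characterize continuity estimates by the divergence of an integral; for $q<p$ and H\"older coefficients the optimal modulus there is $|\log r|^{-(q-1)/(p-q)}$. For translation invariant kernels and measurable coefficients we find the optimal H\"older exponent and, outside one borderline configuration with $q<p$, the optimal modulus.
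\end{abstract}

\maketitle
\tableofcontents

\section{Nonlocal double phase equations in nondivergence form}

This paper concerns the interior continuity of viscosity solutions to $\LL u=f$, where $f$ is bounded and
\begin{equation}\label{op}
\begin{split}
\LL u(x):={}&\PV\int_{\R^n}J_p\big(u(x)-u(x+y)\big)K_{sp}(x,y)\,dy\\
&+\PV\int_{\R^n}a(x,y)J_q\big(u(x)-u(x+y)\big)K_{tq}(x,y)\,dy .
\end{split}
\end{equation}
Here $J_m(\xi):=|\xi|^{m-2}\xi$. The kernels are even in $y$ and comparable to the Gagliardo kernels $|y|^{-n-sp}$ and $|y|^{-n-tq}$, with no regularity in $x$. The \emph{modulating coefficient} $a\ge0$ decides where the second phase is active. It plays the same role in Zhikov's functional $\int(|Du|^p+a(x)|Du|^q)\,dx$, whose regularity theory was developed by Colombo and Mingione \cite{CM}.

The operator \eqref{op} was introduced by De Filippis and Palatucci \cite{DP}. Extending the method of Silvestre \cite{Sil} and Lindgren \cite{Lin}, they proved that bounded viscosity solutions of finite energy are H\"older continuous when $0\le a\le M$ and
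\begin{equation}\label{old}
p>\frac1{1-s}\ \text{ if }p<2,\qquad q>\frac1{1-t},\qquad 1\le\frac qp\le\min\Big\{\frac st,\,1+s\Big\}.
\end{equation}
We determine which of these restrictions are needed and which modulus of continuity the solutions have. In the class of bounded coefficients that are even in $y$, the first answer is:
\[
\textit{all solutions are H\"older continuous}\iff tq<sp,\ \textit{ or }\ tq=sp\textit{ and }q\ge p .
\]
Without evenness one has to add exactly the condition $q>1/(1-t)$. The precise statements are in Section \ref{sec:set}. We first compare them with earlier work.

\smallskip
$\bullet$ The conditions $p>1/(1-s)$ and $q/p\le1+s$ and the finiteness of the energy are removed, and $q<p$ is allowed. If $a(x,\cdot)$ is $\alpha$-H\"older continuous at $y=0$, the threshold moves to $tq=sp+\alpha$, still with no regularity in $x$. On this line we obtain an integral criterion for continuity, together with the corresponding sharp moduli. Sufficient conditions of a related kind for local equations appear in \cite{HSV}.

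$\bullet$ Explicit exponents for viscosity solutions are known for Gagliardo kernels and H\"older continuous coefficients. Biswas and Sen \cite{BS} treat $p\le q$ and $tq\le sp$. Fang and Zhang \cite{FZ2} treat $2\le p\le q$, $s\le t$ and $tq\le sp+\alpha$, with a translation invariant coefficient. Theorem \ref{t3} below allows measurable coefficients and all $p,q>1$, and it shows that a new exponent $(sp+\alpha-tq)/(p-q)$ appears when $q<p$. For the fractional $p$-Laplacian alone we refer to Biswas and Topp \cite{BT} and Xiao \cite{X}, and we claim no novelty in that case.

$\bullet$ For weak solutions with $p\le q$, H\"older continuity was proved in \cite{FZ1} and, under $tq\le sp+\alpha$, by Byun, Ok and Song \cite{BOS}. The Lavrentiev phenomenon is studied in \cite{Bal,DJM}, and Harnack inequalities in \cite{FWZ}. That theory needs symmetry in the two endpoints $x$ and $x+y$. The operator \eqref{op} has no such symmetry, and neither setting contains the other.

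\smallskip
Our proofs double the variables, as in the method of Ishii and Lions \cite{IL} and its nonlocal versions \cite{BCI,BT}. For measurable kernels the two resulting inequalities cannot be compared. We use only one of them, selected by the measure alternative of \cite{Sil} in a ball between the two contact points. This gives a differential inequality for the modulus, and the counterexamples are built from the reverse inequality. For translation invariant kernels we follow the bootstrap scheme of \cite{BT}, with the usual cone estimate replaced by a reflection argument. Reflections are used for moduli of continuity in \cite{KNV}; see also \cite{X} for a refined Ishii--Lions argument.

Two questions are not settled here. Our constants are not uniform as $s,t\to1$. Also, in one borderline configuration of Theorem \ref{t3}, which requires $q<p$, we do not know whether the logarithmic factor is optimal.

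\section{Setting of the problem and statement of the results}\label{sec:set}

Let $n\ge1$, $s,t\in(0,1)$, $p,q\in(1,\infty)$ and $\alpha\ge0$. The following conditions are imposed at every $x\in B_2$, and all functions of $y$ are measurable. The kernels are even in $y$ and satisfy
\begin{equation}\label{K}
\Lambda^{-1}\le|y|^{n+sp}K_{sp}(x,y)\le\Lambda,\qquad \Lambda^{-1}\le|y|^{n+tq}K_{tq}(x,y)\le\Lambda .
\end{equation}
The coefficient is nonnegative, and there is a number $a_0(x)\in[0,\infty)$ such that
\begin{equation}\label{A}
|a(x,y)-a_0(x)|\le\min\{|y|,1\}^\alpha\,\mu(|y|).
\end{equation}
Here $\mu\colon(0,\infty)\to[1,\infty)$ is $C^1$, nonincreasing, constant on $[1,\infty)$, and $r\mu'(r)/\mu(r)\to0$ as $r\to0$. In particular, $r^\varepsilon\mu(r)$ is nondecreasing near $0$ for every $\varepsilon>0$. The main case is $\mu\equiv M$. Bounded coefficients correspond to $\mu\equiv M$, $\alpha=0$ and $a_0=0$. In general $a_0$ need not be bounded. We also consider the conditions
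\begin{gather}
a(x,\cdot)\text{ is even for every }x,\quad\text{or}\quad tq<q-1+\alpha;\label{E}\\
tq<sp+\alpha,\quad\text{or}\quad tq=sp+\alpha\text{ and }q\ge p.\label{G}
\end{gather}

Solutions are understood in the sense of Definition \ref{def}. They are continuous in $B_2$ and satisfy
\[
\|u\|_*:=\sup_{B_2}|u|+\int_{\R^n\setminus B_2}\Big(\frac{|u|^{p-1}}{|x|^{n+sp}}+\frac{|u|^{q-1}}{|x|^{n+tq}}\Big)dx<\infty .
\]
A constant is \emph{structural} if it depends only on $n,s,t,p,q,\alpha,\Lambda$; such constants are written $c,C$. The symbol \data{} includes in addition $\mu$ and upper bounds for $\|u\|_*$ and $\sup_{B_2}|f|$. Constants depending on \data{} are written $C_*$.

A \emph{modulus} is a positive nondecreasing function $\varpi$ with $\varpi(0+)=0$. We say that $u$ \emph{violates} $\varpi$ if $|u(x)-u(0)|/\varpi(|x|)$ is unbounded near $0$. In all the examples below the kernels are the Gagliardo ones, $a_0=0$, and $u$ is bounded and continuous on $\R^n$.

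\begin{theorem}\label{t1}
Let $\mu\equiv M$.
\begin{enumerate}
\item[(i)] Assume \eqref{K}--\eqref{G}. Every solution to $\LL u=f$ in $B_2$ satisfies $[u]_{C^{0,\gamma}(B_1)}\le C_*$. The exponent $\gamma>0$ is structural, unless $p=q$ and $tq=sp+\alpha$, in which case $\gamma=cM^{-1/(p-1)}$.
\item[(ii)] If \eqref{G} fails, there is an even coefficient satisfying \eqref{A} for some $M$, for which $\LL u=0$ in $B_2$ has a solution that is not H\"older continuous at $0$. If $tq>sp+\alpha$, the example can be chosen to violate any given modulus.
\item[(iii)] If $tq\ge q-1+\alpha$, then for any given modulus there are a coefficient satisfying \eqref{A}, not even in $y$, and a solution to $\LL u=0$ in $B_2$ that violates it.
\end{enumerate}
\end{theorem}

The next result describes the critical line.

\begin{theorem}\label{t2}
Let $tq=sp+\alpha$ and
\[
W(r):=\int_r^4\mu(\varrho)^{-\frac1{q-1}}\,\frac{d\varrho}{\varrho}.
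\]
\begin{enumerate}
\item[(i)] Assume \eqref{K}--\eqref{E} and $W(0+)=\infty$. Every solution to $\LL u=f$ in $B_2$ satisfies, for $x,z\in B_1$ and $r=|x-z|$,
\[
|u(x)-u(z)|\le C_*\begin{cases} r^{c}&\text{if }q>p,\\ e^{-cW(r)}&\text{if }q=p,\\ W(r)^{-\frac{q-1}{p-q}}&\text{if }q<p.\end{cases}
\]
\item[(ii)] Consider even coefficients satisfying \eqref{A} with a constant multiple of $\mu$. If $W(0+)<\infty$, any given modulus is violated by a solution to $\LL u=0$ with such a coefficient. If $W(0+)=\infty$, there is such a solution for which $\osc_{B_r}u$, $r\le1$, is at least a positive multiple of $e^{-W(r)}$ when $q=p$, and of $W(r)^{-(q-1)/(p-q)}$ when $q<p$.
\end{enumerate}
\end{theorem}

To state the last result, put
\[
\Gamma_1:=\frac{sp}{p-1},\qquad
\Gamma_2:=\begin{cases}\dfrac{sp+\alpha-tq}{p-q}&\text{if }q<p,\\ \infty&\text{if }q\ge p,\end{cases}\qquad
\gamma_*:=\min\{1,\Gamma_1,\Gamma_2\},
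\]
\[
\varsigma_*:=\begin{cases}
0&\text{if only one of $1,\Gamma_1,\Gamma_2$ equals $\gamma_*$},\\
1/(p-1)&\text{if }\Gamma_1=1<\Gamma_2,\\
1/(p-q)&\text{if }\Gamma_1=\Gamma_2<1\text{ or }\Gamma_2=1<\Gamma_1,\\
2/(p-q)&\text{if }\Gamma_1=\Gamma_2=1 .
\end{cases}
\]

\begin{theorem}\label{t3}
Assume \eqref{K}--\eqref{G} with $\mu\equiv M$, excluding the case $p=q$, $tq=sp+\alpha$. Suppose that the kernels do not depend on $x$ and that
\begin{equation}\label{a0}
a_0\le M,\qquad|a_0(x)-a_0(z)|\le M|x-z|^\alpha\quad\text{in }B_2 .
\end{equation}
Then every solution to $\LL u=f$ in $B_2$ satisfies
\[
|u(x)-u(z)|\le C_*\,\omega_*(|x-z|)\quad\text{in }B_1,\qquad\omega_*(r):=r^{\gamma_*}\log^{\varsigma_*}(4/r).
\]
Except possibly when $\Gamma_2=1\le\Gamma_1$, this modulus is optimal: some equation in this class has a solution for which $\osc_{B_r}u$, $r\le1$, is at least a positive multiple of $\omega_*(r)$.
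\end{theorem}

\begin{remark}
Every bounded measurable $a$ satisfies \eqref{A} and \eqref{a0} with $\alpha=0$. Every bounded $a\in C^{0,\alpha}(\R^n\times\R^n)$ satisfies them with $a_0(x)=a(x,0)$. If $a=a(x)$, then \eqref{A} holds for all $\alpha$, so Theorem \ref{t1}(i) applies with no relation among $s,t,p,q$.
\end{remark}

\begin{remark}
If $\mu(r)=|\log r|^\beta$ near $0$, then $W(0+)=\infty$ exactly when $\beta\le q-1$. For $q>p$, solutions are thus H\"older continuous if $\beta\le q-1$, while no modulus is guaranteed if $\beta>q-1$. For constant $\mu$ and $p=q$, the multiple of $\mu$ in Theorem \ref{t2}(ii) is structural. Hence the order $M^{-1/(p-1)}$ in Theorem \ref{t1} is sharp as $M\to\infty$, and the exclusion in Theorem \ref{t3} is necessary.
\end{remark}

\begin{remark}\label{extra}
If $sp<n$, there are non-H\"older examples in Theorem \ref{t1}(ii) and (iii) with finite double phase energy, as required in \cite{DP}. If $0<\alpha\le1$, the coefficient in Theorem \ref{t1}(ii) can be taken in $C^{0,\alpha}(\R^n\times\R^n)$, at the price of a measurable kernel $K_{tq}$. Both facts are checked in Section \ref{sec:extra}.
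\end{remark}

From now on we write
\[
\tau:=tq-\alpha .
\]

\section{Viscosity solutions and doubling of variables}\label{sec:visc}

\begin{definition}\label{def}
Let $u$ be continuous in $B_2$ with $\|u\|_*<\infty$. We call $u$ a \emph{subsolution} to $\LL u=f$ in $B_2$ if the following holds. Whenever $\overline B_\rho(x)\subset B_2$ and $\varphi\in C^2(\overline B_\rho(x))$ touches $u$ from above at $x$ with $D\varphi(x)\ne0$, the function $\varphi_\rho$ equal to $\varphi$ in $B_\rho(x)$ and to $u$ elsewhere satisfies $\LL\varphi_\rho(x)\le f(x)$. \emph{Supersolutions} are defined symmetrically, and a \emph{solution} is both.
\end{definition}

Under \eqref{K}--\eqref{E} the principal values exist by Lemma \ref{taylor} in the appendix. We use fewer test functions than \cite{DP}, so our estimates apply to the solutions considered there. Our counterexamples satisfy the inequalities for every $C^2$ test function for which the principal value exists.

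We now fix the framework of all the regularity proofs. Assume \eqref{K}--\eqref{E} and let $u$ be a solution. A function $\omega\in C([0,4])\cap C^2((0,4])$ is \emph{admissible} if
\[
\omega(0)=0,\qquad\omega'>0,\qquad-\omega'(r)\le r\omega''(r)\le0 .
\]
Thus $\omega$ is concave and $r\omega'(r)$ is nondecreasing. We call $\omega$ \emph{steep} if $\omega'(4)$ exceeds a threshold depending on \data; the threshold will be increased finitely many times. The goal is to prove
\begin{equation}\label{goal}
|u(x)-u(z)|\le\omega(|x-z|)\qquad\text{for }x,z\in B_1 .
\end{equation}

Suppose that $\omega$ is admissible and steep and that $u(x_0)-u(z_0)>\omega(|x_0-z_0|)$ for some $x_0,z_0\in B_1$. Put $S:=1+\|u\|_*$ and $\psi(x):=32S|x-x_0|^2$. The function
\[
u(x)-u(z)-\omega(|x-z|)-\psi(x)
\]
has a positive maximum on $\overline B_{7/4}\times\overline B_{7/4}$, at a point $(\bar x,\bar z)$ with $\bar x\ne\bar z$. Write
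\[
d:=|\bar x-\bar z|,\qquad e:=(\bar x-\bar z)/d,\qquad w:=\omega(d),\qquad g:=\omega'(d).
\]
Then
\begin{equation}\label{basic}
\omega'(4)d\le gd\le w,\qquad w+\psi(\bar x)<u(\bar x)-u(\bar z)\le2S .
\end{equation}
Hence $|\bar x-x_0|<1/4$, and steepness makes $d$ as small as we wish. In particular $B_{1/4}(\bar x)$ and $B_{1/4}(\bar z)$ lie in $B_{7/4}$. Set
\[
X(y):=u(\bar x)-u(\bar x+y),\quad Z(y):=u(\bar z+y)-u(\bar z),\quad\Psi(y):=\psi(\bar x+y)-\psi(\bar x).
\]
Maximality gives
\begin{equation}\label{master}
X(y)+Z(y')\ge\omega(d)-\omega(|de+y-y'|)-\Psi(y)\qquad\text{for }y,y'\in B_{1/4}.
\end{equation}
Taking one of the two increments equal to zero, we get in $B_{1/4}$
\[
X\ge X_0:=\omega(d)-\omega(|de+y|)-\Psi(y),\qquad Z\ge Z_0:=\omega(d)-\omega(|de-y|).
\]
By steepness, $|D\psi|\le\omega'(4)/2$ in $B_{7/4}$ and $|D^2\psi|\le g/d$. Therefore
\begin{equation}\label{lower}
X(y),\,Z(y)\ge-2\big(\omega(d+|y|)-\omega(d)\big)\qquad\text{in }B_{1/4}.
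\end{equation}
Moreover, the gradients of $X_0$ and $Z_0$ at $0$ have length in $[g/2,2g]$, and their Hessians have norm at most $5g/d$ in $B_{d/2}$.

For $0<\rho\le d/16$ let $X^\rho$ equal $X_0$ in $B_\rho$ and $X$ elsewhere, and define $Z^\rho$ in the same way. We test the equation at $\bar x$ and at $\bar z$, and bound the integrals over $|y|\ge1/4$ by means of $\|u\|_*$. For both $(\xi,Y)=(\bar x,X^\rho)$ and $(\xi,Y)=(\bar z,Z^\rho)$ we obtain
\begin{equation}\label{visc}
\PV\int_{B_{1/4}}\big[J_p(Y)K_{sp}(\xi,y)+a(\xi,y)J_q(Y)K_{tq}(\xi,y)\big]dy\le C_*\big(1+a_0(\xi)\big).
\end{equation}

Finally, let $Y_0\in\{X_0,Z_0\}$ and $(m,\sigma)\in\{(p,sp),(q,tq)\}$. If $k$ is even and $|k|\le\Lambda|y|^{-n-\sigma}$, Lemma \ref{taylor} gives
\begin{equation}\label{near}
\Big|\PV\int_{B_\rho}J_m(Y_0)k\,dy\Big|\le C\Big(\frac\rho d\Big)^{m-\sigma}(gd)^{m-1}d^{-\sigma}.
\end{equation}
It also gives
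\begin{equation}\label{near2}
\Big|\PV\int_{B_{d/16}}J_q(Y_0)\big(a(\xi,y)-a_0(\xi)\big)K_{tq}(\xi,y)\,dy\Big|\le C\mu(d)(gd)^{q-1}d^{-\tau}.
\end{equation}
For \eqref{near2} we use the first bound of the lemma if $a$ is even, and the second if $\tau<q-1$. We also use that $\int_0^dr^{\varepsilon-1}\mu(r)\,dr\le2\varepsilon^{-1}d^\varepsilon\mu(d)$ for fixed $\varepsilon>0$ and small $d$.

\section{Fundamental estimates}

Throughout this section $\omega$ is admissible and steep, \eqref{goal} fails, and the notation is that of Section \ref{sec:visc}.

\begin{proposition}\label{p1}
Let $\tau>0$ and $\gamma_0:=\frac12\min\{1,\frac{sp}{p-1},\frac{\tau}{q-1}\}$. There are structural constants $\eta_0,C_0>0$ with the following property. If $r\omega''\le(\gamma_0-1)\omega'$ on $(0,4]$ and $\eta:=gd/w\le\eta_0$, then
\begin{equation}\label{key1}
1\le C_0\,\mu(d)\,\eta^{q-1}w^{q-p}d^{sp-\tau}.
\end{equation}
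\end{proposition}

\begin{proof}
The function $r^{1-\gamma_0}\omega'(r)$ is nonincreasing. Hence $w\ge gd\ge\omega'(4)d^{\gamma_0}$, and \eqref{lower} yields
\begin{equation}\label{lower2}
X(y),\,Z(y)\ge-C\eta w\,(|y|/d)^{\gamma_0}\qquad\text{for }d/16\le|y|<1/4 .
\end{equation}
By \eqref{basic}, each point $x$ of $B_{d/4}(\frac{\bar x+\bar z}2)$ satisfies $u(\bar x)-u(x)\ge w/2$ or $u(x)-u(\bar z)\ge w/2$. So one of $X,Z$ is at least $w/2$ on a set $T\subset B_d\setminus B_{d/4}$ with $|T|\ge cd^n$. We treat the case of $X$; the other is identical, with $\bar z$ in place of $\bar x$.

Put $b:=(a_0(\bar x)-2d^\alpha\mu(d))_+$. Since $\mu(d/16)\le2\mu(d)$ for small $d$, we have $a(\bar x,\cdot)\ge b$ on $T$, and $a(\bar x,y)\le b+C\mu(d)|y|^\alpha$ for $|y|\ge d/16$. Apply \eqref{visc} with $\rho=d/16$. On $T$ use $X\ge w/2$. On $B_\rho$ use \eqref{near} and \eqref{near2}. On the rest use \eqref{lower2}, noting that $\gamma_0(p-1)<sp$ and $\gamma_0(q-1)<\tau\le tq$. The result is
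\begin{align*}
\frac{w^{p-1}}{d^{sp}}+b\frac{w^{q-1}}{d^{tq}}
\le{}&C\eta^{p-1}\frac{w^{p-1}}{d^{sp}}+C\eta^{q-1}\big(b+d^\alpha\mu(d)\big)\frac{w^{q-1}}{d^{tq}}\\
&+C_*\big(b+\mu(d)\big).
\end{align*}
We have $\mu(d)\le C_*d^{-sp/2}$, while
\[
w^{p-1}d^{-sp}\ge\omega'(4)^{p-1}d^{-sp/2},\qquad w^{q-1}d^{-tq}\ge\omega'(4)^{q-1}.
\]
For steep $\omega$, the term $C_*(b+\mu(d))$ is therefore at most a quarter of the left-hand side. Choose $\eta_0$ with $C\eta_0^{p-1}\le1/4$ and $C\eta_0^{q-1}\le1/4$. After absorbing, we are left with $w^{p-1}d^{-sp}\le2C\mu(d)\eta^{q-1}w^{q-1}d^{-\tau}$, which is \eqref{key1}.
\end{proof}

For the second estimate let $h:=\frac12\min\{1,\frac1{p-1},\frac1{q-1}\}$.

\begin{proposition}\label{p2}
Under the assumptions of Theorem \ref{t3}, suppose that $[u]_{C^{0,\kappa}(\overline B_{7/4})}\le C_*$ for a fixed $\kappa\in(0,1)$. There is a structural $\beta_0\in(0,1/4)$ with the following property. If
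\[
-r\omega''\ge\lambda\omega'\ \text{ on }[d/2,2d],\qquad d^{\beta_0}\le\lambda\le1,\qquad gd\ge d^{\kappa+h/2},
\]
then
\begin{equation}\label{key2}
\lambda(gd)^{p-1}d^{-sp}\le C_*\Big(1+\int_d^1\min\{\omega(r),r^\kappa\}^{q-1}\frac{dr}{r^{1+\tau}}\Big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{basic}, $\psi(\bar x)\le C_*d^\kappa$. Hence, in $B_{1/4}$,
\begin{equation}\label{psi}
|\Psi(y)|\le C_*\big(d^{\kappa/2}|y|+|y|^2\big)\le C_*\max\{d,|y|\}^{\kappa+1/2}.
\end{equation}
Since $\beta_0+h/2<1/2$, this shows that $\sup_{B_d}|\Psi|=o(\lambda gd)$ as $d\to0$. Put $N:=\max\{\frac1{p-sp},\frac1{q-tq}\}$ and $\rho:=c_1\lambda^Nd$, where $c_1\le1/16$ is a structural constant chosen below.

\smallskip
\emph{Step 1: one translation invariant phase.} Let $(m,\sigma)\in\{(p,sp),(q,tq)\}$. Let $k$ be even, with $0\le k\le\Lambda|y|^{-n-\sigma}$ in $B_{1/4}$ and $k\ge(2\Lambda)^{-1}|y|^{-n-\sigma}$ in $B_d$. We claim that
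\begin{equation}\label{one}
\PV\int_{B_{1/4}}\big[J_m(X^\rho)+J_m(Z^\rho)\big]k\,dy\ge c\lambda(gd)^{m-1}d^{-\sigma}-C_* .
\end{equation}

Let $D:=B_{d/16}(de/8)$ and $y^*:=y-2(y\cdot e)e$, and let $D^*$ be the reflected ball. For $y\in D$, add \eqref{master} for the pairs $(y,y^*)$ and $(y^*,y)$. Since $d/8<2y\cdot e<3d/8$,
\begin{align*}
(X+Z)(y)+(X+Z)(y^*)&\ge2\omega(d)-\omega(d+2y\cdot e)-\omega(d-2y\cdot e)-2\sup_{B_d}|\Psi|\\
&\ge c\lambda gd .
\end{align*}
So $X+Z\ge c\lambda gd$ on a set $T\subset D\cup D^*$ with $|T|\ge|D|$. We also have $Z\ge Z_0\ge gd/16$ on $D$, and $X\ge X_0\ge gd/32$ on $D^*$. Together with \eqref{lower}, this gives
\[
gd/32\le|X|+|Z|\le X+Z+Cgd\qquad\text{on }T .
\]
By \eqref{J}, on $T$,
\[
J_m(X)+J_m(Z)\ge c\,\frac{X+Z}{|X|+|Z|}\,(|X|+|Z|)^{m-1}\ge c\lambda(gd)^{m-1}.
\]
Thus $T$, which lies in $B_d\setminus B_\rho$, contributes at least $c\lambda(gd)^{m-1}d^{-\sigma}$ to \eqref{one}. By \eqref{near}, the ball $B_\rho$ costs at most a quarter of this if $c_1$ is small.

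On the remaining set, \eqref{master} with $y'=y$ gives $X\ge-Z-\Psi$. Using \eqref{J}, \eqref{psi} and $|Z|\le C_*|y|^\kappa$, we find
\[
J_m(X)+J_m(Z)\ge-C|\Psi|(|Z|+|\Psi|)^{m-2}\ge-C_*\max\{d,|y|\}^{(\kappa+h)(m-1)} .
\]
For $m<2$ we have used $|\Psi|(|Z|+|\Psi|)^{m-2}\le|\Psi|^{m-1}$. This set therefore costs at most
\[
C_*+C_*\lambda^{-N\sigma}d^{(\kappa+h)(m-1)-\sigma}|\log d| .
\]
The ratio of the second term to $\lambda(gd)^{m-1}d^{-\sigma}$ is at most $C_*\lambda^{-1-N\sigma}d^{h(m-1)/2}|\log d|$. It tends to zero with $d$, provided $\beta_0(1+N\sigma)<h(m-1)/2$ for both pairs $(m,\sigma)$. This fixes $\beta_0$ and proves \eqref{one}.

\smallskip
\emph{Step 2: the modulating coefficient.} If $a_0(\bar x)\ge4Md^\alpha$, let
\[
b(y):=\big(a_0(\bar x)-Md^\alpha-M|y|^\alpha\big)_+ ;
\]
otherwise let $b:=0$. For $\xi\in\{\bar x,\bar z\}$ write $a(\xi,\cdot)=b+a_\xi$. By \eqref{A} and \eqref{a0},
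\[
0\le a_\xi(y)\le C_*(d^\alpha+|y|^\alpha)\qquad\text{in }B_{1/4}.
\]
Add the two inequalities \eqref{visc}. The $p$-terms are bounded below by \eqref{one} with $k=K_{sp}$. The $q$-terms with weight $b$ either vanish or are at least $-C_*$, by \eqref{one} with $k=bK_{tq}/a_0(\bar x)$.

In the $q$-terms with weight $a_\xi\ge0$, replacing $\rho$ by $d/16$ only decreases the integrals. In $B_{d/16}$, the weight $a_\xi$ is the sum of $a(\xi,\cdot)-a_0(\xi)$ and of the even function $a_0(\xi)-b$, whose absolute value is at most $C_*d^\alpha$. By \eqref{near} and \eqref{near2}, this ball costs at most $C_*(gd)^{q-1}d^{-\tau}$. Outside it, \eqref{lower}, concavity and the $C^{0,\kappa}$ bound give $X,Z\ge-C_*\min\{\omega(|y|),|y|^\kappa\}$. The total cost is at most
\[
C_*(gd)^{q-1}d^{-\tau}+C_*\int_{d/16}^1\min\{\omega(r),r^\kappa\}^{q-1}\frac{dr}{r^{1+\tau}} .
\]
Since $gd\le w\le C_*d^\kappa$, the first term and the integral over $(d/16,d)$ are both controlled by the integral over $(d,2d)$. This proves \eqref{key2}.
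\end{proof}

\section{H\"older continuity and sharp moduli}

In each case we choose a steep admissible $\omega$ for which \eqref{key1} or \eqref{key2} is impossible. Then \eqref{goal} must hold.

\subsection{Proof of Theorem \ref{t1}(i)}
The case $\tau=sp$ follows from Theorem \ref{t2}(i), proved next, because $W(r)=M^{-1/(q-1)}\log(4/r)$. Let $\tau<sp$. If $\tau\le0$, we decrease $\alpha$ so that $\tau=\frac12\min\{sp,tq,q-1\}$; this preserves \eqref{A}--\eqref{G}. Take
\[
\omega(r)=Lr^\gamma,\qquad\gamma:=\min\Big\{\gamma_0,\eta_0,\frac{sp-\tau}{2p}\Big\},\qquad L\ge1 .
\]
If \eqref{goal} fails, then $\eta=\gamma$ and $d^\gamma\le w\le2S$. So \eqref{key1} gives $1\le C_*d^{(sp-\tau)/2}$. By \eqref{basic}, this is false for $L$ large in terms of \data.\qed

\subsection{Proof of Theorem \ref{t2}(i)}
Let $\theta:=(q-p)/(q-1)<1$ and $\gamma:=\min\{\eta_0,\gamma_0/(2+2|\theta|)\}$. We may assume that, for all $r$,
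\[
\varepsilon(r):=-\frac{r\mu'(r)}{(q-1)\mu(r)}\le\frac{\gamma_0}2,\qquad\text{and}\qquad\varepsilon(r)\le\frac{\theta\gamma}4\ \text{ if }\theta>0 .
\]
Indeed, keep $\mu$ unchanged near $0$ and multiply $\mu'/\mu$ by a cutoff supported near $0$. This increases $\mu$ and changes $W$ by a bounded amount.

Put $\nu:=\mu^{-1/(q-1)}\le1$ and $C_1:=(2C_0)^{1/(q-1)}$. Define $\omega$ by the differential equation
\begin{equation}\label{ode}
\frac{r\omega'}{\omega}=\eta(r):=\frac1{\gamma^{-1}+V(r)},\qquad V:=\frac{C_1\omega^\theta}{\nu},\qquad\omega(4)=L .
\end{equation}
Since $0<\eta\le\gamma$, there is a positive increasing $C^2$ solution on $(0,4]$. As $\theta<1$, we have $\omega'(4)\to\infty$ when $L\to\infty$. Differentiation gives $rV'/V=\theta\eta-\varepsilon$. Since $0<\eta V<1$, it follows that
\[
1+\frac{r\omega''}{\omega'}=\eta(1-\theta\eta V)+\varepsilon\eta V\in[0,\gamma_0].
\]
We next estimate the decay of $\omega$.

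If $\theta=0$, then $\eta\ge c\nu$, and so $\omega\le Le^{-cW}$.

If $\theta<0$, then $\omega^\theta\ge L^\theta$. Hence $-r(\omega^\theta)'=|\theta|\eta\omega^\theta\ge c_L\nu$ for some $c_L>0$, and $\omega\le(c_LW)^{1/\theta}$.

If $\theta>0$, then $r(\omega^\theta)'\ge\theta\nu/(2C_1)$ wherever $V>1/\gamma$. Since $W(0+)=\infty$, this cannot hold on all of $(0,4]$, so $V(\bar r)\le1/\gamma$ for some $\bar r>0$. Wherever $V\le1/\gamma$ we have $\eta\ge\gamma/2$, and therefore $V'>0$. Thus $V\le1/\gamma$ on $(0,\bar r]$, and $\omega(r)\le L(r/\bar r)^{\gamma/2}$.

In all cases $\omega(0+)=0$, so $\omega$ is admissible. Fix $L$, depending on \data, so that $\omega$ is steep. If \eqref{goal} failed, \eqref{key1} would read $1\le\frac12(\eta(d)V(d))^{q-1}$, which is false. The three decay estimates give the result.\qed

\subsection{Proof of the estimate in Theorem \ref{t3}}
By Theorem \ref{t1} and the scaling described in the appendix, $[u]_{C^{0,\kappa}(\overline B_{7/4})}\le C_*$ for some $\kappa\in(0,\gamma_*)$. Let $\kappa<\gamma\le\min\{\gamma_*,\kappa+h/2\}$. We shall prove \eqref{goal} with a modulus comparable to $r^\gamma$ if $\gamma<\gamma_*$, and to $\omega_*$ if $\gamma=\gamma_*$. Finitely many such steps, with a rescaling after each, prove the estimate.

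Let $\ell(r):=\log(R/r)$, where $R$ is so large that the functions $\phi$ below are admissible and satisfy $r\phi'\ge c\phi$. We take $\omega=L\phi$ with $L$ large. The hypotheses of Proposition \ref{p2} then hold with the values of $\lambda$ indicated below. Set
\[
e_1:=\gamma(p-1)-sp\le0,\qquad e_2:=\gamma(q-1)-\tau .
\]

\emph{Case 1: $\gamma<\Gamma_2$.} Suppose that $\phi\le Cr^\gamma\ell^\varsigma$ for some $\varsigma\ge0$. For all small $\delta>0$,
\begin{equation}\label{interp}
\min\{\omega(r),r^\kappa\}^{q-1}r^{-\tau}\le CL^{p-1-\delta}r^{e_1+\delta}\qquad\text{for }r\le1 .
\end{equation}
If $q<p$, this follows from $e_2>e_1$. If $q\ge p$, bound the power of the minimum by $\omega^{p-1-\delta}r^{\kappa(q-p+\delta)}$ and use $sp-\tau+\kappa(q-p)>0$. By \eqref{interp}, the right-hand side of \eqref{key2} is at most $C_*L^{p-1-\delta}d^{e_1}$. If $e_1<0$ and $\delta<|e_1|$, it is even at most $C_*L^{p-1-\delta}d^{e_1+\delta}$.

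If $\gamma<1$, take $\phi=r^\gamma$ and $\lambda=1-\gamma$. If $\gamma=1=\Gamma_1$, take $\phi=r\ell^{1/(p-1)}$ and $\lambda=c/\ell(d)$. In both cases the left-hand side of \eqref{key2} is at least $cL^{p-1}d^{e_1}$. If $\gamma=1<\Gamma_1$, then $e_1<0$. Take $\phi=r-r^{1+\beta}/8$ with $0<\beta<\min\{\delta,\beta_0\}$, and $\lambda=cd^\beta$. The left-hand side is then at least $cL^{p-1}d^{e_1+\beta}$. Each time we obtain $L^\delta\le C_*$, which is false for large $L$.

\emph{Case 2: $\gamma=\Gamma_2$.} Now $q<p$, $\gamma=\gamma_*$ and $e_2=e_1$. Let $i=1$ if $\gamma=1$, and $i=0$ otherwise. Let $j=1$ if $e_1=0$, and $j=0$ otherwise. Then $\varsigma_*=(i+j)/(p-q)$. With $\phi=r^\gamma\ell^{\varsigma_*}$ and $\lambda=c\,\ell(d)^{-i}$, inequality \eqref{key2} gives
\[
L^{p-1}d^{e_1}\ell(d)^{\varsigma_*(p-1)-i}\le C_*L^{q-1}d^{e_1}\ell(d)^{\varsigma_*(q-1)+j}.
\]
This says $L^{p-q}\le C_*$, which is false for large $L$.\qed

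\section{Counterexamples}

In this section the kernels are the Gagliardo ones, $a_0=0$, and
\[
P(x):=\PV\int_{\R^n}J_p\big(u(x)-u(x+y)\big)\frac{dy}{|y|^{n+sp}} .
\]
Each function $u$ below is $C^2$ in $B_2$ outside a singular set, which is the origin or a hyperplane. No $C^2$ function touches $u$ from either side at a point of that set, and there we put $a=0$ and $f=0$. Elsewhere we arrange that $\LL u=f$ pointwise. Since $J_p$ and $J_q$ are increasing, $u$ is then a viscosity solution.

\subsection{An oscillating staircase}
Let $r_k:=8^{3-k}$ for $k\ge0$. Condition \eqref{C} below is a discrete counterpart of \eqref{key1}. The second phase will connect regions where $u$ has almost the same value; a related mechanism appears in the variational examples of \cite{Bal}.

\begin{proposition}\label{p3}
Let $(\omega_k)_{k\ge0}$ decrease strictly to $0$, with $\omega_k/r_k\to\infty$. Suppose that, for some $N$ and all $k\ge0$,
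\begin{equation}\label{C}
\sum_{j=0}^k\omega_j^{p-1}r_j^{-sp}\le N\mu(r_k)\,r_k^{-\tau}(\omega_k-\omega_{k+1})^{q-1}.
\end{equation}
Then there are an even coefficient with
\[
0\le a(x,y)\le CN\min\{|y|,1\}^\alpha\mu(|y|/192)
\]
and a solution $u\in C_c(\R^n)$ to $\LL u=0$ in $B_2$ such that $u(0)=0$ and $u=(-1)^k\omega_k$ on $\Pi_k:=\{r_k\le|x|\le4r_k\}$.
\end{proposition}

Since $\mu(r/192)/\mu(r)$ is bounded, this coefficient satisfies \eqref{A} with a multiple of $\mu$.

\begin{proof}
\emph{Step 1: the function.} Fix an integer $\iota\ge3$ with $\iota(p-1)>sp$ and $\iota(q-1)\ge1$. Let $\chi$ increase from $0$ to $1$ on $[1/2,1]$, with $\chi'(r)$ proportional to $[(r-\frac12)(1-r)]^{\iota-1}$. Between the plateaus $\Pi_{k+1}$ and $\Pi_k$, that is, for $r_k/2\le|x|\le r_k$, put
\[
u(x):=(-1)^{k+1}\omega_{k+1}+(-1)^k(\omega_k+\omega_{k+1})\chi(|x|/r_k).
\]
Outside $B_{4r_0}$ let $u$ decrease smoothly from $\omega_0$ to $0$, with compact support. Then $u\in C^2(\R^n\setminus\{0\})$, and $|u|\le\omega_k$ in $\overline B_{4r_k}$. Since the signs alternate and $\omega_k/r_k\to\infty$, no test function touches $u$ at $0$.

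\emph{Step 2: the first phase.} Let $\Omega_k:=\{r_{k+1}\le|x|\le4r_k\}$ for $k\ge2$. We claim that $P(x)$ exists and
\begin{equation}\label{Pb}
|P(x)|\le C\sum_{j=0}^{k-1}\omega_j^{p-1}r_j^{-sp}\qquad\text{for }x\in\Omega_k .
\end{equation}
If $|y|\le r_j$ with $j\le k-1$, then $|u(x+y)|\le\omega_j$; and $|u|\le\omega_0$ everywhere. Summing over annuli gives the bound for the region $|y|\ge r_k/16$.

For the inner region let $v:=u(r_k\,\cdot)/\omega_{k-1}$ and $z:=x/r_k$. Let $\delta$ be the distance from $z$ to the rescaled plateaus. Then $|v(z+y)-v(z)|\le C(\delta+|y|)^\iota$ for $|y|\le1/16$. If $\delta>0$, we also have $0<|Dv(z)|\le C\delta^{\iota-1}$, and $|D^2v|\le C|Dv(z)|/\delta$ in $B_{\delta/2}(z)$. Lemma \ref{taylor} then bounds the contribution of $B_{c\delta}$ by $C\delta^{\iota(p-1)-sp}\le C$. The rest of $B_{1/16}$ contributes at most $C$, because $\iota(p-1)>sp$. Scaling back proves \eqref{Pb}.

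\emph{Step 3: the second phase.} Let $\zeta_j(y)$ be a multiple of $\zeta(|y|/r_j)$, where $0\le\zeta\in C_c^\infty((2,3))$ is fixed, normalized by $\int\zeta_j|y|^{-n-tq}dy=1$. Thus $\zeta_j\le Cr_j^{tq}$. Let $\xi_k\ge0$, $k\ge2$, be supported in $\Omega_k$, with $|D\xi_k|\le C/r_k$ and $\sum_k\xi_k=1$ in $B_2\setminus\{0\}$.

For each $k\ge2$, let $j_+$ be the even member and $j_-$ the odd member of $\{k-1,k-2\}$. On $\Omega_k$ put
\[
U_k^\pm:=\omega_{j_\pm}\mp u\ge\omega_{k-1}-\omega_k,\qquad D_k:=U_k^++U_k^-=\omega_{k-1}+\omega_{k-2}.
\]
If $x\in\Omega_k$ and $\zeta_{j_\pm}(y)\ne0$, then $x+y\in\Pi_{j_\pm}$, so that $u(x)-u(x+y)=\mp U_k^\pm(x)$. Define
\[
a^\pm(x,y):=\sum_{k\ge2}\xi_k(x)\mu(r_k)r_k^{-\tau}\Big(\frac{U_k^\mp(x)}{D_k}\Big)^{q-1}\zeta_{j_\pm}(y).
\]
Then
\begin{gather*}
\int a^\pm(x,y)J_q\big(u(x)-u(x+y)\big)\frac{dy}{|y|^{n+tq}}=\mp Q(x),\\
Q:=\sum_{k\ge2}\xi_k\,\mu(r_k)r_k^{-\tau}\Big(\frac{U_k^+U_k^-}{D_k}\Big)^{q-1}.
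\end{gather*}
We have $U_k^+U_k^-/D_k\ge\frac12(\omega_{k-1}-\omega_k)$. So \eqref{C} and \eqref{Pb} give $|P|\le C_2NQ$ in $B_2\setminus\{0\}$, with $C_2$ structural. Set
\begin{equation}\label{adef}
\vartheta:=\frac{P}{2C_2NQ}\in\Big[-\frac12,\frac12\Big],\qquad a:=2C_2N\big((1+\vartheta)a^++a^-\big),
\end{equation}
with $\vartheta:=0$ outside $B_2\setminus\{0\}$. The second phase equals $-P$, and hence $\LL u=0$. The $k$-th term of $a^\pm$ is at most $C\mu(r_k)r_k^\alpha$ and vanishes unless $16r_k\le|y|\le192r_k$. This gives the stated bound on $a$.
\end{proof}

\subsection{Proofs of Theorems \ref{t1}(ii) and \ref{t2}(ii)}
Put $\nu_k:=(r_k^{\tau-sp}/\mu(r_k))^{1/(q-1)}$.

Suppose first that $\tau>sp$, or that $\tau=sp$ and $W(0+)<\infty$. Then $\sum\nu_k<\infty$. Given a modulus $\varpi$, take
\[
\omega_k:=\sum_{j\ge k}\nu_j+\varpi(r_k)^{1/2}+r_k^{1/2}.
\]
The left-hand side of \eqref{C} is at most $C\omega_0^{p-1}r_k^{-sp}$, and the right-hand side is at least $Nr_k^{-sp}$. Proposition \ref{p3} gives a solution that violates $\varpi$.

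Now let $\tau=sp$ and $W(0+)=\infty$. Put $W_k:=\sum_{j<k}\nu_j$. Then $\nu_k\le1$, and $|W(r_k)-W_k\log8|\le C$ by monotonicity of $\mu$.

If $q=p$, take $\omega_k:=e^{-sW_k}$. Then $\omega_j\le e^{s(k-j)}\omega_k$ for $j\le k$, and $\omega_k-\omega_{k+1}\ge c\nu_k\omega_k$.

If $q<p$, take $\omega_k:=(1+W_k)^{-\beta}$ with $\beta:=(q-1)/(p-q)$. Then $\omega_j\le(1+k-j)^\beta\omega_k$ for $j\le k$, and $\omega_k-\omega_{k+1}\ge c\nu_k\omega_k^{(p-1)/(q-1)}$.

In both cases the left-hand side of \eqref{C} is at most $C\omega_k^{p-1}r_k^{-sp}$, and the right-hand side is at least $cN\omega_k^{p-1}r_k^{-sp}$. So \eqref{C} holds with a structural $N$, and clearly $\omega_k/r_k\to\infty$. Since $\osc_{B_r}u\ge\omega_k$ for $r_k<r\le r_{k-1}$, the lower bounds in Theorem \ref{t2}(ii) follow. For constant $\mu$ and $q<p$ the lower bound is a power of the logarithm. This is the remaining case of Theorem \ref{t1}(ii).\qed

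\subsection{Proof of Theorem \ref{t1}(iii)}
Let $\tau\ge q-1$ and let $\varpi$ be a modulus. Choose $\omega\in C^2((0,4])$ with $\omega'>0$ and $\omega(0+)=0$, such that $\omega(r)/r$ and $\omega(r)/\varpi(r)$ tend to infinity as $r\to0$. Put $u(x):=\omega(|x|)x_1/|x|$ in $B_3$, and cut $u$ off smoothly outside. No test function touches $u$ at $0$. For $0<|x|<2$ we have $Du(x)\ne0$, so $P(x)$ is finite by Lemma \ref{taylor}.

If $P(x)=0$, put $a(x,\cdot):=0$. Otherwise let
\[
\mathcal C_x:=\{y\in B_1:\ (u(x+y)-u(x))P(x)>0\}.
\]
This set contains a truncated cone with vertex $0$ on which $|u(x+y)-u(x)|\ge|Du(x)||y|/4$. The integral
\[
\int_{\mathcal C_x\setminus B_\varepsilon}|u(x+y)-u(x)|^{q-1}\frac{dy}{|y|^{n+\tau}}
\]
is continuous in $\varepsilon$ and vanishes for $\varepsilon=1$. It diverges as $\varepsilon\to0$, because $\tau\ge q-1$. Let $\varepsilon(x)>0$ be the largest value for which it equals $|P(x)|$, and put
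\[
a(x,y):=|y|^\alpha\,\mathbf 1_{\mathcal C_x\setminus B_{\varepsilon(x)}}(y).
\]
Then \eqref{A} holds and $\LL u(x)=0$. Since $a(x,\cdot)$ vanishes near $0$, the second phase is defined on all test functions.\qed

\subsection{Optimality in Theorem \ref{t3}}
If $1<\min\{\Gamma_1,\Gamma_2\}$, take $u=\arctan x_1$, $a=0$ and $f=P$, which is bounded in $B_2$ by Lemma \ref{taylor}. If $\Gamma_2<\min\{1,\Gamma_1\}$, apply Proposition \ref{p3} with $\mu\equiv1$ and $\omega_k=r_k^{\Gamma_2}$. Condition \eqref{C} holds because $\Gamma_2(p-1)-sp=\Gamma_2(q-1)-\tau<0$.

It remains to treat $\gamma_*=\Gamma_1$, with either $\Gamma_1<\Gamma_2$ or $\Gamma_1=\Gamma_2<1$. Write $\gamma=\gamma_*$, $\varsigma=\varsigma_*$ and $\phi=r^\gamma\ell^\varsigma$. Here $\ell=\log(R/r)$, with $R$ so large that $\ell\ge1$, $\phi$ is concave and $r\phi'\ge c\phi$ on $(0,32]$. Let $U$ be the odd function with $U(r)=\phi(\min\{r,32\})$ for $r>0$, and put $u(x):=U(x_1)$. As $\phi(r)/r\to\infty$, no test function touches $u$ on $\{x_1=0\}$.

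Let $d=|x_1|\in(0,2)$. Put $\lambda:=1$ if $\gamma<1$, and $\lambda:=1/\ell(d)$ if $\gamma=1$. We claim that
\begin{equation}\label{P1d}
|P(x)|\le C\lambda\phi(d)^{p-1}d^{-sp}=C\lambda\,\ell(d)^{\varsigma(p-1)}.
\end{equation}
By oddness we may take $x_1=d$. Symmetrizing and integrating out $y_2,\dots,y_n$, we get
\[
P(x)=c\int_0^\infty\big[J_p(A_+)+J_p(A_-)\big]\frac{dr}{r^{1+sp}},\qquad A_\pm:=U(d)-U(d\pm r).
\]
For $r\le d/2$ we have $|A_++A_-|\le C\lambda\phi(d)(r/d)^2$, and $|A_+|+|A_-|$ is comparable to $\phi(d)r/d$. For $r\ge d/2$ and any $\varepsilon>0$,
\[
c\phi(d)\le|A_+|+|A_-|\le C\phi(d)(r/d)^\gamma,\qquad|A_++A_-|\le C_\varepsilon\lambda\phi(d)(r/d)^\varepsilon .
\]
To check the last bound, write $A_++A_-=\int_{-d}^d(U'(\xi)-U'(r+\xi))\,d\xi$. For $\gamma<1$ it suffices that $U'$ is nonnegative, even and nonincreasing in $|\xi|$. For $\gamma=1$ we integrate the inequality
\[
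|U'(\xi)-\ell(d)^\varsigma|\le C\ell(d)^{\varsigma-1}\big(1+|\log(|\xi|/d)|\big)^{\varsigma+1}.
\]
It follows from the mean value theorem when $|\xi|<32$ and $|\log(|\xi|/d)|\le\ell(d)/2$, and by bounding the two terms separately otherwise. Choose $\varepsilon$ with $\varepsilon+\gamma(p-2)_+<sp$. Then \eqref{J} gives \eqref{P1d}.

If $\Gamma_1<\Gamma_2$, the right-hand side of \eqref{P1d} is bounded, and we take $a=0$ and $f=P$.

If $\Gamma_1=\Gamma_2<1$, then $\tau=\gamma(q-1)<q-1$, so \eqref{E} holds without evenness. Where $P(x)\ne0$, let
\[
\mathcal C_x:=\{y:\ 4d<|y|<16,\ y_1\operatorname{sgn}P(x)>|y|/2\}.
\]
On this set $u(x+y)-u(x)$ has the sign of $P(x)$, and its absolute value is at least $|y_1|\phi'(2|y|)\ge c\phi(|y|)$. Hence
\[
\int_{\mathcal C_x}|u(x+y)-u(x)|^{q-1}\frac{dy}{|y|^{n+\tau}}\ge c\,\ell(d)^{\varsigma(q-1)+1}=c\,\ell(d)^{\varsigma(p-1)}\ge c|P(x)| .
\]
So $\LL u=0$ for $a(x,y)=\vartheta(x)|y|^\alpha\mathbf 1_{\mathcal C_x}(y)$, with a suitable bounded $\vartheta\ge0$. This completes the proof of Theorem \ref{t3}.\qed

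\subsection{Further properties of the examples}\label{sec:extra}
We prove the assertions of Remark \ref{extra}; here $\mu$ is constant.

Let $sp<n$. In the staircase we may increase $\alpha$ until $\tau<n$, keeping \eqref{G} false. The function $u$ is bounded and compactly supported, and $|x||Du|$ is bounded. So the energy density
\[
\int_{\R^n}\Big(\frac{|u(x)-u(x+y)|^p}{|y|^{n+sp}}+a(x,y)\frac{|u(x)-u(x+y)|^q}{|y|^{n+tq}}\Big)dy
\]
is $O(|x|^{-sp}+|x|^{-\tau})$ near $0$, and it is integrable on $\R^n$.

In the example of Theorem \ref{t1}(iii), take $\omega=1/\ell$ with $\ell=\log(8/|x|)$, and $a=0$ for $x\notin B_2$. The $p$-energy is finite as before. We have $|Du|\ge c|x|^{-1}\ell^{-2}$ and $|D^2u|\le C|x|^{-2}$. Lemma \ref{taylor} with $\rho=c|x|\ell^{-2}$ gives $|P(x)|\le C\rho^{-sp}$, which is integrable. By construction the $q$-density is at most $2\sup|u|\,|P(x)|$.

Finally, let $0<\alpha\le1$. The functions $a^+$ and $a^-$ in \eqref{adef} are supported on disjoint sets of jumps $y$. So the factor $1+\vartheta$ can be moved into $K_{tq}$, and \eqref{K} holds with $\Lambda=2$. The coefficient becomes a multiple of $a^++a^-$. Between $\Pi_{k+1}$ and $\Pi_k$, the quotient $U_k^\pm/D_k$ has the form $A+B\chi$ or $A+B(1-\chi)$ with $A,B\in[0,1]$. Since $\iota(q-1)\ge1$, its $(q-1)$-th power has Lipschitz constant at most $C/r_k$. The $k$-th term of $a^\pm$ is therefore bounded by $Cr_k^\alpha$ and has Lipschitz constant at most $Cr_k^{\alpha-1}$. The supports have bounded overlap, so $a^\pm\in C^{0,\alpha}(\R^n\times\R^n)$.

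\appendix
\section{Scaling and elementary inequalities}

\subsection{Scaling}
Let $x_*\in\overline B_{7/4}$ and $v(x):=u(x_*+x/8)$. Then $v$ solves an equation of the form \eqref{op} in $B_2$, with right-hand side $8^{-sp}f(x_*+x/8)$ and coefficient $8^{tq-sp}a(x_*+x/8,y/8)$. The rescaled kernels satisfy \eqref{K} with the same $\Lambda$. For $\mu\equiv M$, conditions \eqref{A}, \eqref{E} and \eqref{a0} are preserved with $CM$ in place of $M$, and $\|v\|_*\le C_*$. By covering, a H\"older estimate in $B_1$ for the whole class of equations gives one in $\overline B_{7/4}$ with the same exponent.

\subsection{Two inequalities}
Let $m>1$ and $A>B$. The identity $J_m(A)-J_m(B)=(m-1)\int_B^A|\xi|^{m-2}d\xi$ gives the standard bounds
\begin{equation}\label{J}
c_m(A-B)(|A|+|B|)^{m-2}\le J_m(A)-J_m(B)\le C_m(A-B)(|A|+|B|)^{m-2}.
\end{equation}
The use of a nonvanishing gradient in the next lemma follows \cite{KKL}.

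\begin{lemma}\label{taylor}
Let $m>1$ and $\varphi\in C^2(\overline B_\rho)$, with $\varphi(0)=0$, $G:=|D\varphi(0)|>0$ and $|D^2\varphi|\le H\le G/\rho$. Let $|k(y)|\le\bar k(|y|)|y|^{-n}$. Then
\[
\Big|\PV\int_{B_\rho}J_m(\varphi)k\,dy\Big|\le C(n,m)\begin{cases}
\displaystyle G^{m-2}H\int_0^\rho\bar k(r)r^{m-1}dr&\text{if $k$ is even},\\[2ex]
\displaystyle G^{m-1}\int_0^\rho\bar k(r)r^{m-2}dr&\text{in general}.
\end{cases}
\]
The principal value exists whenever the relevant bound is finite.
\end{lemma}

\begin{proof}
The second bound follows from $|\varphi(y)|\le2G|y|$. For the first, note that $|\varphi(\pm y)\mp D\varphi(0)\cdot y|\le H|y|^2$. By \eqref{J},
\[
|J_m(\varphi(y))+J_m(\varphi(-y))|\le CH|y|^2\begin{cases}(G|y|)^{m-2}&\text{if }m\ge2,\\ |D\varphi(0)\cdot y|^{m-2}&\text{if }m<2.\end{cases}
\]
Since $m-2>-1$, the function $|y_1|^{m-2}$ is integrable on the unit sphere. Symmetrizing the integral and passing to polar coordinates completes the proof.
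\end{proof}

\end{document}
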